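\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pq}{\pi^{\QQ}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\bDiff}{\widetilde{\operatorname{Diff}}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Spin}{\mathit{Spin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Isometries of compact Lie groups in the rational homotopy of diffeomorphism groups}
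\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the isometry group of an irreducible compact symmetric space need not inject into the diffeomorphism group on rational homotopy groups. We determine the kernel for every compact simply connected simple Lie group of rank at least six other than $E_7$ and $\Spin(4k+2)$.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a compact simply connected Lie group and consider its action on itself by left and right translations,
$$a\colon K\times K\to \Diff(K),\qquad a(g,h)(x)=gxh^{-1}.$$
If $K$ is simple, then a bi-invariant metric makes it an irreducible symmetric space, and $a$ is a finite covering of the identity component of the isometry group. We ask which rational homotopy classes of isometries survive in the diffeomorphism group. Write $\pq_q(-)=\pi_q(-)\otimes\QQ$, and let
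$$N_q(K)=\ker\big(\Ad_*\colon \pq_q(K)\to \pq_q(SO)\big)$$
be the kernel of the map induced by the stabilized adjoint representation.

\begin{theorem}\label{thm:main}
Let $K$ be a compact simply connected simple Lie group of rank at least six, not isomorphic to $E_7$ or $\Spin(4k+2)$. For every $q\geq 1$, the kernel of
$$a_*\colon \pq_q(K\times K)\to \pq_q(\Diff(K))$$
consists of the pairs $(\alpha,\alpha)$ with $\alpha\in N_q(K)$. The kernel is the same if $\Diff(K)$ is replaced by $\Homeo(K)$.
\end{theorem}

The groups $N_q(K)$ are easy to calculate for the classical groups, and they are often non-zero. For the special unitary groups the outcome is as follows.

\begin{theorem}\label{thm:su}
Let $n\geq 7$ and $2\leq d\leq n$. The conjugation action of $SU(n)$ on itself induces a map
$$\QQ\cong\pq_{2d-1}(SU(n))\to \pq_{2d-1}(\Diff(SU(n)))$$
that is injective if $d$ is even and zero if $d$ is odd.
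\end{theorem}

Thus the odd Chern classes of a principal $SU(n)$-bundle $P$ are not invariants of the smooth manifold bundle $P\times_{\Ad}SU(n)$. Further examples, including $E_6$ and $\Spin(4k)$, are given in \S\ref{sec:examples}.

\begin{remark}
Earlier results on transitive actions mostly establish injectivity. The group $O(n+1)$ is a homotopy retract of $\Diff(S^n)$. Rational injectivity into groups of Hamiltonian diffeomorphisms was proved by Reznikov \cite{Rez} for complex projective spaces, by K\k{e}dra--McDuff \cite{KM} for flag manifolds of type $A$, and by Gal--K\k{e}dra--Tralle \cite{GKT} for generic coadjoint orbits; Chow \cite{Chow} bounded the kernel for all coadjoint orbits. Kuribayashi \cite{Kur} studied the corresponding \emph{visibility problem} for the monoid of homotopy equivalences, and solved it for homogeneous spaces of rank one. See \cite{HL} for recent work on the Cayley plane.

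The question answered here is the smooth form of the visibility problem, for symmetric spaces. We do not know of a printed conjecture about it. Characteristic classes can only bound the kernel from above. To show that a class dies in $\Diff(K)$ one must also dispose of an obstruction in the algebraic $K$-theory of spaces, and the group containing it is in general non-zero. We do this by comparing two involutions on that group: the one that turns a concordance upside down, whose use goes back to Farrell--Hsiang \cite{FH} and Burghelea \cite{Bu79}, and the one induced by inversion in $K$. The cases that this method leaves open are listed in Remark \ref{rem:open}.
\end{remark}

\section{Adjoint bundles and block diffeomorphisms}
Throughout, $K$ is a compact simply connected Lie group of dimension $m$ and rank $r$, with Lie algebra $\kk$. Recall that $m\equiv r \pmod 2$, and that $H^*(K;\QQ)$ is an exterior algebra on primitive classes $x_1,\ldots,x_r$ of degrees $2d_i-1\geq 3$. In particular, $\pq_q(K)$ vanishes unless $q$ is one of these degrees. We write $c\colon K\to \Diff(K)$ for the conjugation action, $c(g)=a(g,g)$. The monoid of homotopy equivalences of $K$ is denoted $\aut(K)$ and the group of block diffeomorphisms is denoted $\bDiff(K)$.

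\subsection{An upper bound for the kernel}
A class $\alpha\in\pi_q(K)$ is the clutching function of a smooth principal bundle $P_\alpha\to S^{q+1}$. Let
$$p\colon E_\alpha=P_\alpha\times_K K\to S^{q+1},\qquad \ad P_\alpha=P_\alpha\times_K\kk$$
be the bundles associated to the conjugation action and the adjoint representation. The clutching function of $E_\alpha$ is $c_*\alpha$, and the unit of $K$ gives a section of $p$. The trivialization $K\times\kk\cong TK$ by left translations is equivariant for conjugation, so
\begin{equation}\label{eq:tangent}
TE_\alpha\cong p^*\big(\ad P_\alpha\oplus TS^{q+1}\big).
\end{equation}

\begin{proposition}\label{prop:upper}
If $(\alpha,\beta)\in\pq_q(K\times K)$ maps to zero in $\pq_q(\Homeo(K))$ or in $\pq_q(\bDiff(K))$, then $\alpha=\beta\in N_q(K)$.
\end{proposition}

\begin{proof}
In both cases the class maps to zero in $\pq_q(\aut(K))$. Evaluation at the unit sends it to $\alpha-\beta$, so $\alpha=\beta$. After passing to a non-zero multiple, we may assume that $\alpha\in\pi_q(K)$ and that $c_*\alpha$ vanishes integrally in the group in question. The clutching map $S^q\times K\to S^q\times K$ then extends to a homeomorphism of $D^{q+1}\times K$. Hence $E_\alpha$ is homeomorphic to the stably parallelizable manifold $S^{q+1}\times K$, and its rational Pontryagin classes vanish by Novikov's theorem \cite{Nov}. Since $p$ has a section, \eqref{eq:tangent} shows that the rational Pontryagin classes of $\ad P_\alpha$ vanish. These classes detect $\pq_q(SO)$, so $\alpha\in N_q(K)$.
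\end{proof}

\subsection{The kernel for block diffeomorphisms}

\begin{lemma}\label{lem:aut}
Conjugation induces the zero map $\pq_q(K)\to\pq_q(\aut(K))$.
\end{lemma}

\begin{proof}
The classes $x_i$ identify the rationalization of $K$ with $\prod_i K(\QQ,2d_i-1)$. Since $K$ is a finite complex, it follows from \cite[Theorem II.3.11]{HMR} that
$$\pq_q(\aut(K))\cong\bigoplus_i \widetilde H^{2d_i-1}(S^q\wedge K_+;\QQ).$$
The class of $f\colon S^q\times K\to K$ corresponds to the tuple of classes $f^*x_i-1\otimes x_i$. For $f(u,x)=\alpha(u)x\alpha(u)^{-1}$, primitivity of $x_i$ gives
$$f^*x_i=\alpha^*x_i\otimes 1+1\otimes x_i-\alpha^*x_i\otimes 1=1\otimes x_i.\qedhere$$
\end{proof}

We need the following facts from surgery theory; see \cite{BLR,Wall,WW}, and \cite{BM} for their use in rational calculations. Let $M$ be a closed simply connected manifold of dimension $m\geq5$ and let $j\geq 2$. The group $\pi_j$ of the homotopy fiber of $B\bDiff(M)\to B\aut(M)$ is the smooth structure group $\mathcal S_\partial(M\times D^j)$, and there is an exact sequence of groups
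\begin{equation}\label{eq:surgery}
L_{m+j+1}(\ZZ)\to \mathcal S_\partial(M\times D^j)\xrightarrow{\ \eta\ }[S^j\wedge M_+,G/O].
\end{equation}
The first map factors through the finite group $bP_{m+j+1}$ of homotopy spheres. A smooth $M$-bundle $E\to S^j$ together with a fiber homotopy trivialization $h\colon E\to S^j\times M$, equal to the identity over the base point, determines an element $y$ of the structure group. The image of $\eta(y)$ under
\begin{equation}\label{eq:ko}
[S^j\wedge M_+,G/O]\to [S^j\wedge M_+,BO]\subseteq KO(S^j\times M)
\end{equation}
is, up to sign, $(h^{-1})^*TE-T(S^j\times M)$.

\begin{theorem}\label{thm:block}
If $m\geq 5$, then the kernel of $\pq_q(K\times K)\to\pq_q(\bDiff(K))$ consists of the pairs $(\alpha,\alpha)$ with $\alpha\in N_q(K)$.
\end{theorem}

\begin{proof}
One inclusion is Proposition \ref{prop:upper}. For the other, let $\alpha\in N_q(K)$. After passing to a non-zero multiple, we may assume that $\alpha$ is integral, that $\ad P_\alpha$ is stably trivial and, by Lemma \ref{lem:aut}, that $E_\alpha$ admits a fiber homotopy trivialization. This gives an element $y\in\mathcal S_\partial(K\times D^{q+1})$ that maps to the class of $E_\alpha$ in $\pi_{q+1}(B\bDiff(K))$.

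By \eqref{eq:tangent}, the manifold $E_\alpha$ is stably parallelizable, and so is $S^{q+1}\times K$. Therefore $\eta(y)$ lies in the kernel of \eqref{eq:ko}. This kernel is finite, because the homotopy groups of $G$ are finite. It follows from \eqref{eq:surgery} that $y$ has finite order, and hence so does the class of $E_\alpha$.
\end{proof}

\subsection{The classical groups}

\begin{proposition}\label{prop:N}
Let $d\geq2$ and $q=2d-1$.
\begin{enumerate}
\item If $d$ is odd, then $N_q(K)=\pq_q(K)$ for every $K$.
\item If $d$ is even, then $N_q(SU(n))=0$.
\item $N_q(Sp(n))=0$ and $N_q(\Spin(2n+1))=0$.
\item Let $n\geq4$. If $2n=2^{d-1}$, then $N_q(\Spin(2n))=\pq_q(\Spin(2n))$. Otherwise, $N_q(\Spin(2n))$ is zero for $d\neq n$, and for $d=n$ it is the line spanned by the clutching function of $TS^{2n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first claim holds because $\pq_q(SO)=0$ for odd $d$. In general, $\alpha$ lies in $N_q(K)$ if and only if $\ch_d(\ad P_\alpha\otimes\CC)=0$.

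Let $V\to S^{2d}$ be the complex vector bundle associated to $P_\alpha$ by the standard representation. Write $k$ for its rank and put $y=\ch_d(V)$. Since $y^2=0$ and $\ch_d(\psi^2V)=2^dy$, we have
\begin{gather*}
\ch_d(V\otimes\overline V)=k(1+(-1)^d)y,\\
\ch_d(S^2V)=(k+2^{d-1})y,\qquad \ch_d(\Lambda^2V)=(k-2^{d-1})y.
\end{gather*}
Up to a trivial summand, these three bundles are the complexified adjoint bundles for $SU(k)$, $Sp(k/2)$ and $\Spin(k)$, respectively. The map $\alpha\mapsto y$ is injective on $\pq_q(K)$, except when $K=\Spin(2n)$ and $d=n$. In that case its kernel is spanned by the clutching function of $TS^{2n}$. The remaining claims follow, since $2^{d-1}$ is even.
\end{proof}

\section{From block diffeomorphisms to diffeomorphisms}
In this section we show that classes coming from conjugation are not affected by the difference between $\Diff(K)$ and $\bDiff(K)$, first for groups of even rank and then for the remaining special unitary groups.

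\subsection{Concordances}
For a closed manifold $M$, let $C(M)$ be the group of diffeomorphisms of $M\times[0,1]$ that are the identity on $M\times\{0\}$. Restriction to $M\times\{1\}$ gives a homomorphism $e\colon C(M)\to\Diff(M)$. Let $R(x,t)=(x,1-t)$. The canonical involution on $C(M)$ is
$$\overline F=\big(e(F)^{-1}\times\mathrm{id}\big)\circ R\circ F\circ R.$$
Clearly $e(\overline F)=e(F)^{-1}$. Hence, for $y\in\pi_q(C(M))$ with $q\geq 1$,
\begin{equation}\label{eq:bar}
e_*(\overline y)=-e_*(y).
\end{equation}
A diffeomorphism $s$ of $M$ acts by conjugation on $C(M)$ and on $\Diff(M)$. We denote both induced maps on homotopy groups by $s_*$. They commute with $e_*$.

The next two theorems are known. We state them in the form we need and indicate the sources.

\begin{theorem}[Hatcher, Igusa]\label{thm:hatcher}
Let $M$ be a closed manifold of dimension $m\geq 3q+7$, where $q\geq3$. Then the sequence
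$$\pq_q(C(M))\xrightarrow{\ e_*\ }\pq_q(\Diff(M))\to\pq_q(\bDiff(M))$$
is exact.
\end{theorem}

\begin{proof}
By Igusa's theorem \cite{Igusa}, the stabilization map $C(M)\to C(M\times I)$ is $k$-connected if $m\geq\max(2k+7,3k+4)$. Our hypothesis allows $k=q+1$. Hatcher's spectral sequence \cite[\S2]{Hatcher},
$$E^1_{i,j}=\pi_j\big(C(M\times I^i)\big)\Longrightarrow\pi_{i+j+1}\big(\bDiff(M)/\Diff(M)\big),$$
therefore has $E^2_{i,j}=H_i(\ZZ/2;\pi_jC(M))$ for $j\leq q$. These groups are torsion for $i>0$, so the edge map $\pi_q(C(M))\to\pi_{q+1}(\bDiff(M)/\Diff(M))$ is rationally surjective. Its composite with the boundary map to $\pi_q(\Diff(M))$ is $\pm e_*$.
\end{proof}

For a pointed space $X$, let $LX$ denote the free loop space. It carries an action of $O(2)$, so reversal of loops induces an involution $\rho_*$ on $H^{S^1}_*(LX,*;\QQ)$, the homology of the Borel construction relative to that of the constant loop at the base point.

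\begin{theorem}\label{thm:waldhausen}
Let $M$ be a closed, simply connected, stably parallelizable, pointed manifold of dimension $m\geq3q+7$, where $q\geq3$. There is a surjection
$$\Psi\colon \big(K_{q+2}(\ZZ)\otimes\QQ\big)\oplus H^{S^1}_{q+1}(LM,*;\QQ)\to\pq_q(C(M))$$
with the following properties.
\begin{enumerate}
\item $s_*\Psi(b,b')=\Psi(b,(Ls)_*b')$ for every pointed diffeomorphism $s$ of $M$.
\item $\overline{\Psi(b,b')}=(-1)^m\,\Psi(b,\rho_*b')$.
\end{enumerate}
\end{theorem}

The sources are as follows. By Igusa's theorem and the stable parametrized $h$-cobordism theorem \cite{WJR}, the group $\pi_q(C(M))$ is naturally isomorphic to $\pi_{q+2}$ of the smooth Whitehead space, which is a quotient of $\pi_{q+2}(A(M))$. By Waldhausen, Burghelea \cite{Bu86} and Goodwillie \cite{Go85,Go86}, the group $\pq_{q+2}(A(M))$ is isomorphic to the source of $\Psi$, naturally in the pointed simply connected space $M$. This gives $\Psi$ and (1).

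By Vogell \cite{Vogell}, the canonical involution corresponds to $(-1)^{m+1}\tau$, where $\tau$ is the duality involution of $A(M)$. The involution $\tau$ acts by $-1$ on the first summand \cite{FH} and by $-\rho_*$ on the second \cite{KS,Lodder}. The required comparison between Vogell's involution and the algebraic one is carried out by Bustamante--Farrell--Jiang \cite{BFJ}. This gives (2). The overall sign in (2) is the one for which $K_*(\ZZ)$ contributes to the diffeomorphisms of discs of odd dimension, as it does by \cite{FH}.

\subsection{Inversion and reversal of loops}
Let $s\colon K\to K$ be the inversion, $s(x)=x^{-1}$. It is a diffeomorphism that fixes the unit.

\begin{lemma}\label{lem:loops}
The involutions $(Ls)_*$ and $\rho_*$ agree on $H_j^{S^1}(LK,*;\QQ)$ for even $j$.
\end{lemma}

\begin{proof}
We prove the dual statement. We have
$$H^*(LK;\QQ)=\Lambda(x_1,\ldots,x_r)\otimes\QQ[\bar x_1,\ldots,\bar x_r].$$
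Here $x_i$ is pulled back along evaluation at $1\in S^1$, and $\bar x_i$, of even degree $2d_i-2$, is obtained by pulling back along $S^1\times LK\to K$ and integrating over $S^1$. Reversal of loops fixes $x_i$ and negates $\bar x_i$. Since $x_i$ is primitive, $Ls$ negates both $x_i$ and $\bar x_i$. A monomial of even degree contains an even number of the $x_i$. Hence the two involutions agree on the even part of $H^*(LK;\QQ)$.

The forgetful map
\begin{equation}\label{eq:forget}
H^*_{S^1}(LK,*;\QQ)\to H^*(LK;\QQ)
\end{equation}
commutes with both involutions, so it remains to see that it is injective. By \cite{VB}, the Borel construction has the Sullivan model
$$\big(H^*(LK;\QQ)\otimes\QQ[u],\,u\beta\big),$$
where $|u|=2$ and $\beta$ is the derivation with $\beta x_i=\bar x_i$ and $\beta\bar x_i=0$. The complex $(H^*(LK;\QQ),\beta)$ is a Koszul complex, with homology $\QQ$. The cohomology of the model is therefore $\QQ[u]\oplus\operatorname{im}\beta$. The second summand is the relative cohomology, and \eqref{eq:forget} is its inclusion.
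\end{proof}

\begin{proposition}\label{prop:sign}
Let $q\geq3$ be odd and assume that $m\geq3q+7$. Then $s_*$ acts as multiplication by $(-1)^{m+1}$ on the kernel of
$$\pq_q(\Diff(K))\to\pq_q(\bDiff(K)).$$
\end{proposition}

\begin{proof}
Since $q+1$ is even, Theorem \ref{thm:waldhausen} and Lemma \ref{lem:loops} give
$$s_*y=(-1)^m\,\overline y$$
for all $y\in\pq_q(C(K))$. By Theorem \ref{thm:hatcher}, every element of the kernel has the form $e_*y$. Using \eqref{eq:bar}, we get
$$s_*e_*y=e_*s_*y=(-1)^me_*\overline y=(-1)^{m+1}e_*y.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:even}
Let $K$ be a compact simply connected Lie group of even dimension $m$. If $m\geq6d+4$, then $c_*\colon\pq_{2d-1}(K)\to\pq_{2d-1}(\Diff(K))$ vanishes on $N_{2d-1}(K)$.
\end{theorem}

\begin{proof}
We may assume $d\geq2$. Put $q=2d-1$, so that $m\geq3q+7$, and let $\alpha\in N_q(K)$. By Theorem \ref{thm:block}, the class $c_*\alpha$ maps to zero in $\pq_q(\bDiff(K))$. Proposition \ref{prop:sign} gives $s_*c_*\alpha=-c_*\alpha$. On the other hand, inversion commutes with every inner automorphism, so $s_*c_*\alpha=c_*\alpha$. Thus $c_*\alpha=0$.
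\end{proof}

\subsection{Passing from $SU(n-1)$ to $SU(n)$}
For groups of odd dimension the sign in Proposition \ref{prop:sign} gives no information. For $SU(n)$ we can instead use the fibration over $S^{2n-1}$.

\begin{lemma}\label{lem:mapping}
Let $\phi\colon Y\to Y'$ be a pointed map of simply connected spaces and let $j,k\geq2$. Suppose that $\nu\colon S^k\to Y$ has finite order in $\pi_k(Y)$ and that $\pq_{j+k}(Y)=0$. Let $\gamma\in\pq_j(\map(S^k,Y),\nu)$. If $\phi_*\ev_*\gamma=0$ in $\pq_j(Y')$, then $\phi_*\gamma=0$ in $\pq_j(\map(S^k,Y'),\phi\nu)$.
\end{lemma}

\begin{proof}
Choose a pointed self-map $g$ of $S^k$ of degree $N\neq0$ such that $\nu g$ is null-homotopic. Precomposition with $g$ is a self-map of the evaluation fibration
$$\Omega^kY'\to\map(S^k,Y')\to Y'$$
over the identity of $Y'$. On the homotopy groups of the components of the fiber it induces multiplication by $N$. By the five lemma,
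$$g^*\colon\pq_j(\map(S^k,Y'),\phi\nu)\to\pq_j(\map(S^k,Y'),\phi\nu g)$$
is an isomorphism. Since $g^*$ commutes with $\phi_*$ and $\ev_*$, we may assume that $\nu$ is constant. The constant maps then split the evaluation fibration, and
$$\pq_j(\map(S^k,Y),\nu)\cong\pq_j(Y)\oplus\pq_{j+k}(Y),$$
naturally in $Y$. The second component of $\gamma$ is zero by hypothesis, and the first is $\ev_*\gamma$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $d$ be odd, with $3\leq d\leq n-1$. If $c_*$ vanishes on $\pq_{2d-1}(SU(n-1))$, then $c_*$ vanishes on $\pq_{2d-1}(SU(n))$.
\end{proposition}

\begin{proof}
Put $K=SU(n)$, $L=SU(n-1)$ and $S=K/L=S^{2n-1}$. The inclusion induces an isomorphism $\pi_{2d-1}(L)\cong\pi_{2d-1}(K)$. Let $P\to S^{2d}$ be a smooth principal $L$-bundle, with clutching function $\alpha$, and let $E=P\times_LK$, where $L$ acts by conjugation. We must show that $E\to S^{2d}$ becomes trivial after pulling back along a self-map of $S^{2d}$ of non-zero degree. We are free to make such pullbacks as we go along.

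The group $L\times L$ acts freely on $P\times K$ by
$$(p,x)\cdot(g,h)=(pg,\,g^{-1}xh).$$
The quotient is $E'=P\times_LS$, and the quotient by the diagonal subgroup is $E$. Thus $E\to E'$ is the bundle with fiber $L$ that is associated to the principal $(L\times L)$-bundle $P\times K\to E'$ through the action $a$ of $L\times L$ on $L$.

The identity coset in $S$ is fixed by $L$, so it defines a section of $E'\to S^{2d}$. Over this section the principal bundle restricts to $P\times L$. This is the extension of $P$ along the diagonal, so its clutching function is $(\alpha,\alpha)$.

Now $E'$ is the unit sphere bundle of $V\oplus\CC$, where $V=P\times_L\CC^{n-1}$, and the section is $(0,1)$. The group $\pi_{2d-1}(SO(2n-1))$ is finite, because $d$ is odd. After a pullback we may therefore assume that the real vector bundle $V\oplus i\RR$ is trivial. This gives a smooth trivialization $E'\cong S^{2d}\times S$ that carries the section to $S^{2d}\times\{*\}$.

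The classifying map $S^{2d}\times S\to B(L\times L)$ of the principal bundle is adjoint to a class
$$\gamma\in\pi_{2d}\big(\map(S,B(L\times L)),\nu\big),$$
where $\nu$ is its restriction to $\{*\}\times S$, and $\ev_*\gamma$ corresponds to $(\alpha,\alpha)$. The homotopy groups of $B(L\times L)$ in the odd degrees $2n-1$ and $2d+2n-1$ are finite. Let $\phi\colon B(L\times L)\to B\Diff_0(L)$ be induced by $a$, where $\Diff_0$ denotes the identity component. By hypothesis, $\phi_*\ev_*\gamma$ has finite order. Lemma \ref{lem:mapping} shows that $\phi_*\gamma$ has finite order.

After a further pullback, the classifying map of the $L$-bundle $E\to S^{2d}\times S$ is therefore homotopic to a map that factors through the projection to $S$. So this smooth bundle is isomorphic to the product of $S^{2d}$ with its restriction to $\{*\}\times S$. The total space of that restriction is a fiber of $E\to S^{2d}$. Hence $E\cong S^{2d}\times K$ over $S^{2d}$.
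\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The kernel for $\Diff(K)$ is contained in the kernel for $\Homeo(K)$. By Proposition \ref{prop:upper}, the latter consists of pairs $(\alpha,\alpha)$ with $\alpha\in N_q(K)$. It remains to show that $c_*$ vanishes on $N_q(K)$, and we may assume that $q=2d-1$ with $d$ one of the $d_i$.

Suppose first that the rank $r\geq6$ is even, so that $m$ is even. If $h$ is the Coxeter number of $K$, then $d\leq h$ and
$$m=r(h+1)\geq6h+6>6d+4.$$
Thus Theorem \ref{thm:even} applies.

If $r$ is odd, then $K$ is $Sp(r)$, $\Spin(2r+1)$ or $SU(r+1)$, with $r\geq7$. In the first two cases $N_q(K)=0$ by Proposition \ref{prop:N}. For $SU(r+1)$, the same proposition shows that we need only consider odd $d\leq r+1$. Since $r+1$ is even, this means $d\leq r$. The group $SU(r)$ has even rank at least six, so $c_*$ vanishes on $\pq_q(SU(r))=N_q(SU(r))$ by the first case. Proposition \ref{prop:step} finishes the proof.
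\end{proof}

Theorem \ref{thm:su} follows from Theorem \ref{thm:main} and Proposition \ref{prop:N}.

\section{Examples and applications}\label{sec:examples}
Combining the results above, we get the following descriptions of the kernel of $\pq_*(K\times K)\to\pq_*(\Diff(K))$.

\begin{itemize}
\item For $K=SU(n)$ with $n\geq7$, the kernel is one-dimensional in each degree $5,9,13,\ldots$ up to $2n-1$, and zero in all other degrees. For $SU(5)$ and $SU(6)$ it is non-zero in degree $5$, by Theorem \ref{thm:even} and Proposition \ref{prop:step}.

\item For $K=Sp(n)$ and $K=\Spin(2n+1)$, the kernel is zero for every $n$.

\item For $K=\Spin(4k)$ with $k\geq3$, the kernel contains a line in degree $4k-1$, given by the frame bundle of $S^{4k}$. There is one further line if $4k=2^{d-1}$ with $d$ even, in degree $2d-1$, and nothing else. The first instance is $\pq_{11}(\Spin(32))$, where the vanishing in Proposition \ref{prop:N} is the trace identity known from the work of Green and Schwarz \cite{GS}.

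\item For $K=\Spin(8)$, the kernel is two-dimensional and concentrated in degree $7$. Here $m=28=6\cdot4+4$, so Theorem \ref{thm:even} applies.

\item For $K=E_6$, the kernel is non-zero in degrees $9$ and $17$.
\end{itemize}

In particular, whenever the kernel is non-zero, the identity component of the isometry group is not a homotopy retract of $\Diff_0(K)$ via its inclusion, in contrast to the case of spheres.

\begin{corollary}
Let $n\geq7$ and let $d$ be odd, with $3\leq d\leq n$.
\begin{enumerate}
\item The Chern class $c_d$ is not in the image of the map
$$H^*(B\Diff(SU(n));\QQ)\to H^*(BSU(n);\QQ)$$
induced by conjugation, not even modulo decomposables.
\item The trivial smooth bundle $S^{2d}\times SU(n)\to S^{2d}$ carries infinitely many structures of a bundle of Lie groups, pairwise non-isomorphic over $S^{2d}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:su}, there is a non-zero $\alpha\in\pi_{2d-1}(SU(n))\cong\ZZ$ with $c_*\alpha=0$. Every class in the image vanishes on $P_\alpha$, and so does every decomposable class, whereas $c_d(P_\alpha)\neq0$. This proves (1).

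The bundles of Lie groups $E_{k\alpha}$, for $k\geq1$, are all smoothly trivial. Bundles of Lie groups over $S^{2d}$ with fiber $SU(n)$ are classified by $\pi_{2d-1}(PU(n))\cong\ZZ$ modulo the action of complex conjugation, which is by a sign. So the $E_{k\alpha}$ are pairwise non-isomorphic, which proves (2).
\end{proof}

\begin{remark}\label{rem:open}
We have not determined the kernel for all simple groups. For $\Spin(4k+2)$ with $k\geq2$, Propositions \ref{prop:upper} and \ref{prop:N} leave exactly one line undecided, namely the one given by the frame bundle of $S^{4k+2}$. It dies in the block diffeomorphism group by Theorem \ref{thm:block}, but the dimension of the group is odd, so Proposition \ref{prop:sign} does not help. The group $E_7$ also has odd dimension, and we have not calculated $N_*(E_7)$. In small rank some classes lie outside Igusa's stable range; the first is the generator of $\pi_5(SU(3))$.
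\end{remark}

\end{document}
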